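# Griffith's law for a pre-cracked fiber bundle: exact exponent, toughness and the role of disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long crack lowers the strength of a one-dimensional fiber bundle as a power $l^{-\alpha}$ of its length. Simulations have suggested that $\alpha$ is a nontrivial function of the disorder and of the range of load sharing. We determine it analytically. If load is transferred over a distance $r$ with weight $r^{-\gamma}$, $\gamma>1$, and overloaded fibers break in order of distance from the crack, then $\alpha=\min(\gamma-1,1)$ for every strength of bounded disorder. Griffith's value $1/2$ occurs at $\gamma=3/2$. Under direct loading we also obtain the prefactor, for edge cracks at all $\gamma$ and for central cracks at $\gamma\ge2$. It involves only the largest possible fiber strength. For local load sharing, $\alpha=1$, and we find the limiting distribution of the strength.

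## 1. Introduction

The strength of a brittle solid is usually set by its largest flaw. For a homogeneous elastic body, Griffith's energy balance gives a critical stress proportional to $l^{-1/2}$, where $l$ is the crack length [1]. Discreteness and heterogeneity complicate this picture because they can trap the crack tip [2]. Their effect on notched samples has been studied in composite laminae [3] and in disordered lattice models [4,5]. In spring networks, the apparent toughness is set by the strongest barrier that the crack meets [6].

The fiber bundle model is a simple setting for this problem. It has been studied with local load sharing (LLS) [7] and with power-law load sharing [8,9]. Roy, Hatano and Ray [10] inserted a crack in a one-dimensional bundle and fitted their simulations by

$$\sigma_c=\sigma_0(1+l/\xi)^{-\alpha}.$$

They reported $\alpha\simeq0.85$ for LLS and for $\gamma=4$. They found that $\alpha$ varies with the disorder and with $\gamma$, and that the power law is lost below $\gamma_c\simeq4/3$. A crossover at $\gamma=1$ has been found in a different bundle model, for driven interfaces [11]. We know of no derivation of $\alpha$ for the power-law rule. The main obstacle is that the loads depend on the entire history of failures.

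Here we prove that $\alpha=\min(\gamma-1,1)$ in the infinite bundle, whatever the disorder. The main tool is a comparison principle: no order of failures can put more load on a fiber ahead of the crack than growth one fiber at a time, apart from a controlled contribution from the opposite tip. Growth one fiber at a time is described by a renewal equation. The device of treating a conserved load as a random walk and testing it against superharmonic functions is familiar from the divisible sandpile [12].

## 2. Description of the Model

The bundle has one fiber at each integer site, and the sites $-l+1,\dots,0$ are removed. A *central* crack has fibers on both sides, as in [10]. An *edge* crack has fibers only at $y\ge1$.

The thresholds $t_y$ are independent. Their density $f$ is supported on $[a,b]$, with $0<a<b$, and is bounded below there by a positive constant. The distribution used in [10] is $f(t)=1/(2\beta t\ln10)$, with $a=10^{-\beta}$ and $b=10^\beta$.

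At applied stress $\sigma$, fiber $y$ carries the load $\sigma n_y$. It is *overloaded* if $\sigma n_y\ge t_y$. We consider only $\sigma<a$, so finitely many fibers are overloaded at any time. Under LLS, the two fibers bordering a crack of length $m$ have $n_y=1+m/2$, and the others have $n_y=1$.

For the power-law rule, put

$$s=\gamma-1>0,\qquad J(r)=|r|^{-\gamma},\qquad \bar J(r)=\sum_{k>r}J(k),\qquad \zeta=\bar J(0)=\zeta(\gamma).$$

Initially $n_y=1+l_0J(y)/\zeta$ for $y\geq 1$, with the mirror image on the left. Here $l_0=l/2$ for a central crack and $l_0=l$ for an edge crack. When fiber $i$ breaks, every surviving fiber is updated by

$$n_y\to n_y+q_iJ(y-i),\qquad q_i=\frac{n_i}{Z_i},\qquad Z_i=\sum_{y\ \rm surviving}J(y-i)\le2\zeta. \tag{1}$$

For a central crack these are the rules of [10] at infinite system size.

Failure means that infinitely many fibers break. Under *quasi-static* loading, used in [10], $\sigma$ rises whenever no fiber is overloaded, and $\sigma_c$ is the stress at failure. Under *direct* loading, $\sigma$ is applied at once to the fresh bundle, and $\sigma_c$ is the infimum of the stresses that cause failure. In both cases $\sigma_c$ is capped at $a$.

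Rule (1) depends on the order in which overloaded fibers break, which [10] leaves open. Our lower bound on $\sigma_c$ holds for every order, including simultaneous updates. Our upper bounds use the *outward rule*: the overloaded fiber nearest to the initial crack breaks first.

We describe the right side, the left being symmetric.

- The *front* $R$ is the rightmost broken site, initially $0$. The *tip* is $R+1$.
- An *advance* is a break at some $k>R$. It is *in order* if $k=R+1$. Otherwise it is an *overtaking*, with *gap* $w=k-R-1$.
- Intact fibers in $[1,R]$ are *bridges*. The right side is *clean* if there are none.

We use four elementary facts.

**(F1)** Beyond the front, $n_y$ decreases with $y$.

**(F2)** Every broken fiber has $\sigma q_i\ge a/(2\zeta)$.

**(F3)** A bridge has load at least $a$ when it is overtaken, by (F1). It is therefore overloaded once the stress has grown by a further factor $b/a$.

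**(F4)** If all broken fibers are within distance $X$ of the initial crack, breaks on the left have raised any $n_y$ on the right by at most
$$\Theta=(l+2X)J(l)/\bar J(X).$$
Indeed, each such break has sent at least $q_i\bar J(X)$ to the left fibers beyond distance $X$, while $\sum_{\rm intact}(n_y-1)\le l+2X$.

Below, $c,C,p$ denote positive constants independent of $l$, and $l$ is large.

## 3. Analytical Results

### 3.1 Local load sharing

We begin with LLS, where the order of breaks and the loading protocol are irrelevant.

**Theorem 1.** *Consider a central crack with $l\ge2b/a$. Let $T_k$ be the second largest of the first $k$ terms of an independent sequence of thresholds. Then only the initial crack grows, and in distribution*

$$\sigma_c=\max_{k\ge0}\frac{2T_{k+2}}{l+k+2}. \tag{2}$$

*If $f$ is continuous at $b$ and $\lambda=bf(b)$, then for $\chi\ge0$,*

$$\lim_{l\to\infty}P\left[\sigma_c\le\frac{2b}{l}\Big(1-\frac{\chi}{\sqrt{\lambda l}}\Big)\right]=e^{-\chi^2/2}\cosh\chi. \tag{3}$$

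*Proof.* For $\sigma<a$, only the two fibers bordering the crack can break. Always break the weaker one. After $k$ breaks, $k+2$ independent thresholds have been exposed, and each bordering fiber carries $\sigma(l+k+2)/2$. This load increases with $k$. So the crack is arrested exactly when, for some $k$, two exposed thresholds exceed it. This gives (2), whose right side is less than $a$.

Take the stress in (3) and write $k=x\sqrt{l/\lambda}$. Up to negligible terms, a fiber with threshold $b[1-(\chi-x')/\sqrt{\lambda l}]$ holds until $x=x'$. The pairs (exposure time, breaking time) of the fibers that hold on exposure converge to a Poisson process of unit intensity on $0<x<x'<\chi$. Failure occurs exactly when the intervals $[x,x']$ are disjoint. This event has limiting probability $e^{-\chi^2/2}\sum_k\chi^{2k}/(2k)!$. ∎

Thus $\alpha=1$ for every $\beta$. The length beyond which only the initial crack grows, called $\xi^*$ in [10], is at most $2\cdot10^{2\beta}$.

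### 3.2 Dependence on the range of load sharing

Define

$$g(l)=\begin{cases}l^{1-\gamma},\\ (\ln l)/l,\\ 1/l,\end{cases}\qquad
A_\gamma=\begin{cases}\dfrac{\pi(2-\gamma)^{2-\gamma}}{\zeta(\gamma)\sin\pi(\gamma-1)},&1<\gamma<2,\\[2mm] 6/\pi^2,&\gamma=2,\\ \zeta(\gamma-1)/\zeta(\gamma),&\gamma>2.\end{cases}$$

**Theorem 2.** *Under direct loading with the outward rule, as $l\to\infty$,*

$$\frac{\sigma_c}{b\,g(l)}\longrightarrow\begin{cases}A_\gamma&\text{for an edge crack, }\gamma>1,\\ 2A_\gamma&\text{for a central crack, }\gamma\ge2,\end{cases} \tag{4}$$

*in probability. For a central crack with $\gamma<2$, the ratio lies between two positive constants, depending only on $\gamma$, with probability tending to one. All the lower bounds hold for every order of breaks and for both loading protocols.*

**Theorem 3.** *Under quasi-static loading with the outward rule, for either geometry and every $\tau>0$,*

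$$\limsup_{l\to\infty}P\big[\sigma_c>g(l)(\ln l)^\tau\big]\le C/\tau .$$

*For $\gamma>2$, the factor $(\ln l)^\tau$ can be replaced by $e^\tau$. Together with Theorem 2, this gives*

$$-\frac{\ln\sigma_c}{\ln l}\longrightarrow\min(\gamma-1,1)\quad\text{in probability.}$$

### 3.3 The load ahead of the crack

Define the renewal sequence $u$ and its partial sums by

$$u_0=1,\qquad \zeta u_x=\sum_{r=1}^xJ(r)u_{x-r},\qquad U_x=u_0+\dots+u_{x-1}.$$

Generating functions give

$$(1-\omega)\sum_xu_x\omega^x=\frac{\zeta}{\sum_r\bar J(r)\omega^r},\qquad\text{hence}\qquad\sum_{r=0}^x\bar J(r)u_{x-r}=\zeta. \tag{5}$$

Kaluza's theorem [13] states that the reciprocal of a power series with positive log-convex coefficients has nonpositive coefficients after the constant term. The sequence $\bar J$ is a sum of log-convex sequences, hence log-convex. Therefore $u$ is nonincreasing. Moreover $u_1>u_2$, since $\zeta(1-2^{-\gamma})>1$.

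Karamata's Tauberian theorem for monotone coefficients [14], applied to (5), gives

$$u_x\sim\frac{s\zeta\sin\pi s}{\pi}x^{s-1}\ \ (s<1),\qquad u_x\sim\frac{\zeta}{\ln x}\ \ (s=1),\qquad u_x\to\frac{\zeta(\gamma)}{\zeta(\gamma-1)}\ \ (s>1). \tag{6}$$

It follows that

$$\min_x\,(lu_x+U_x)\sim\frac1{A_\gamma g(l)}. \tag{7}$$

For $s<1$, insert $U_x\sim xu_x/s$ and minimize, which gives $x\sim(1-s)l$. For $s\ge1$, the expression is always at least $lu_l$, and it is asymptotic to $lu_l$ on $[l/\ln l,2l/\ln l]$.

**Lemma 1 (comparison).** *For $1\le z\le x$, let*

$$F_z(x)=\sum_{z\le y\le x,\ y\ \rm intact}n_yu_{x-y}.$$

*If $i\in[z,x)$ breaks while all fibers from $x$ onward survive, then $F_z(x)$ does not increase. If also $x=i+1$ and fiber $i-1\ge z$ survives, then it drops by at least $q_i(u_1-u_2)$.*

*Proof.* Put $H(y)=u_{x-y}$ on $[z,x]$ and $H=0$ elsewhere. By (1), the change is

$$q_i\sum_{y\ \rm surviving}J(y-i)\,[H(y)-H(i)].$$

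The sum over all $y>i$ vanishes by the renewal equation. The terms missing from it have $i<y<x$, so they are nonnegative. The extra terms have $y<i$, so they are nonpositive. The term $y=i-1$ gives the last assertion. ∎

By (F1), $F_z$ controls individual loads. If $z\le R+1$, then

$$n_x\le F_z(x)/U_W\qquad\text{for }x\ge R+W. \tag{8}$$

Lower bounds on loads come from growth in order, starting at a front $R$. Let $\kappa_x$ be the total weight $\sum J(x-y)$ of the intact fibers to the left of $x$ when it breaks. Let $v_x$ be the part of $n_x$ not due to breaks beyond $R$. Then

$$(\zeta+\kappa_x)q_x=v_x+\sum_{R<i<x}q_iJ(x-i)=\sum_{R<y\le x}v_yG(y,x). \tag{9}$$

Here $G(y,x)$ is the sum, over increasing paths from $y$ to $x$, of the product of the step weights $J(i'-i)/(\zeta+\kappa_i)$. It satisfies

$$u_{x-y}\ge G(y,x)\ge u_{x-y}\exp\Big(-\min\Big\{\sum_{y\le i<x}\kappa_i,\ CU_{x-y}\max_i\kappa_i\Big\}\Big). \tag{10}$$

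The first bound in the minimum holds because a path visits each site at most once. The second follows from Jensen's inequality. A renewal path conditioned to hit $x$ makes on average $\sum_iu_{i-y}u_{x-i}/u_{x-y}$ steps, which is at most $CU_{x-y}$ by (6).

**Lemma 2 (growth from a clean state).** *Suppose the right side is clean and $q_i\ge Q$ for $1\le i\le R$. For any $0\le\kappa_x\le\bar J(l)$ and all $x>R$,*

$$N_x:=\sum_{R<y\le x}n_yG(y,x)\ge c\min\{Q,1/g(l)\},$$

*with $c=c(\gamma)$. In the initial state with $\gamma\ge2$, we have $N_x\ge(1-o(1))l_0u_l$ uniformly in $x$.*

*Proof.* First let $x\le l$. The product $U_l\bar J(l)$ is bounded, and tends to zero if $\gamma\ge2$. By (10), $G\ge cu$, and $G\ge(1-o(1))u$ if $\gamma\ge2$. In the initial state this gives $N_x\ge(1-o(1))l_0u_x$ for $\gamma\geq2$.

If $x\le2R$, then for $R<y\le x$ we have
$$n_y\ge Q\sum_{i=1}^RJ(y-i)\ge cQ\bar J(y-R-1).$$
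Hence $N_x\ge cQ$ by (5).

Suppose instead that $2R<x\le l$, and regard the initial excess $l_0$ as emitted from site $0$. Each $i\in[1,R]$ has sent at least as much load beyond $R$ as across the crack. By conservation, sites $0,\dots,R$ have sent at least $l_0/2$ beyond $R$. A fixed fraction of this lies in $(R,2R+1]$. Thus $N_x\ge clu_l\ge c/g(l)$.

For $x>l$, continue the sequence $q$ by $q_x=N_x/(\zeta+\kappa_x)$. If all earlier $q_i\ge Q'$ and $2Q'\bar J(l)\le1$, then

$$N_x\ge1+Q'[\zeta-\bar J(l)]\ge Q'[\zeta+\bar J(l)].$$

So $q_x\ge Q'$, and induction completes the proof. The condition on $Q'$ can be met because $\bar J(l)/g(l)$ is bounded, and tends to zero for $\gamma\ge2$. ∎

### 3.4 Crack arrest and the critical stress

*Proof of Theorem 2.* Initially $F_1(x)=l_0u_x+U_x$. As long as $R<x$ and all broken fibers are within distance $l$, Lemma 1 and (F4) give

$$F_1(x)\le\bar F(x):=l_0u_x+(1+\Theta)U_x .$$

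Here $\Theta\le C(\gamma)$, and $\Theta=0$ for an edge crack.

Let $I$ be the interval $|x-(1-s)l|\le\sqrt l$ if $s<1$, and $[l/\ln l,2l/\ln l]$ if $s\ge1$. Fix $\varepsilon>0$, and choose $W$ with $U_W>b/a$. With probability tending to one, $I$ contains sites $x,\dots,x+W$ whose thresholds all exceed $(1-\varepsilon)b$. Call these a wall. The left side has a wall too.

Suppose $\sigma\max_I\bar F\le(1-\varepsilon)b$. Until a fiber at or beyond a wall breaks, the loads in the walls are at most $(1-\varepsilon)b$. By (8), the loads beyond them are less than $a$. So no such fiber can be the first to break, in any order or protocol. By (6) and (7), $\max_I\bar F$ is asymptotic to $(l_0/l)/(A_\gamma g(l))$ in the cases of (4), and is at most $C/g(l)$ in the remaining case. This proves the lower bounds.

Conversely, under the outward rule the crack grows in order for as long as the tip is overloaded. For an edge crack the tip then has exactly $n_x=lu_x+U_x$. So the stress $b/\min_x(lu_x+U_x)$ causes failure, and (7) applies. For a central crack, $n_x\ge N_x$, and Lemma 2 with $R=0$ gives the upper bounds. ∎

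For an edge crack with $b(1-1/\zeta)<a$, (4) also holds under quasi-static loading. Indeed, at a tip $j$ reached in order,
$$n_{j+1}+u_1n_j=F_1(j+1)\le n_j+1 .$$
So $\sigma n_j<b$ implies $\sigma n_{j+1}<a$ for small $\sigma$, and no overtaking occurs.

### 3.5 Quasi-static loading at arbitrary disorder

With stronger disorder, weak fibers break ahead of the tip and leave bridges. This spreads the load and can blunt the crack. To prove Theorem 3, we show that each overtaking has a substantial chance of being among the last.

Put $\sigma_-=\theta g(l)$. By Section 3.4, we can fix $\theta$ so small that, with probability tending to one, all fibers broken at stress $\sigma_-$ are within distance $l$.

Let $\varepsilon=\min(s,1)/(3\gamma)$. Let $\mathcal T$ be the first moment at which a fiber beyond distance $l^{1+\varepsilon}$ breaks or the stress reaches $l^{-2\gamma\varepsilon}$. We study the process from stress $\sigma_-$ until $\mathcal T$. A requirement on future advances counts as met if $\mathcal T$ comes first. During this period, (F4) shows that breaks on the left add only $o(1)$ to any load on the right.

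The history reveals about an intact fiber only that $t_y>h_y$, where $h_y$ is its load when it was last found not to be overloaded. Conditionally on the history, these thresholds are independent, with correspondingly truncated laws. The lower bound on $f$ therefore lets us prescribe finitely many of them, to fixed accuracy within their allowed ranges, with probability at least $p$.

**Step 1. Forcing advances in order.** Fix an integer $D$. Just after an advance, the next $D$ advances are in order with conditional probability at least $p$.

To see this, put $c_0=a(1-2^{-\gamma})/(2\zeta)$. Prescribe $t_y\le\max(a,h_y)+c_0$ for the next $D$ fibers. When $y$ becomes the tip, (F1) and (F2) show that its load exceeds $h_y$, and every load further out, by at least $c_0$. So $y$ is overloaded whenever a fiber beyond it is.

**Step 2. Runs that sustain themselves.** Suppose the front is at $x_0$, the stress is $\sigma$, and the next $K_1$ advances are in order. Define

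$$\phi(r)=b\min(r_+/K_1,1),\qquad\psi(r)=2\sum_{k\ge1}J(k)[\phi(r)-\phi(r-k)].$$

Assume that $\sigma n_{x_0+r}\ge\psi(r)$ at the start, for $1\le r\le r^*$. Since $Z_{x_0+r}\le\zeta+\bar J(r-1)$ during the run, and

$$\psi(r)+\sum_{k<r}J(k)\phi(r-k)\ge\phi(r)[\zeta+\bar J(r-1)],$$

induction gives $\sigma q_{x_0+r}\ge\phi(r)$. It also shows that the tip is overloaded for $K_1\le r\le r^*$. The run therefore reaches $r^*$.

We have $\psi(r)\le Cg(K_1)$ for all $r$, and $\psi(r)\le Cr^{-s}$ for $r\ge2K_1$. Taking $K_1=C_1l$ with $C_1$ large, and using only $n_y\ge1$, gives:

**(a)** At stress at least $\sigma_-$, a run of $C_1l$ advances in order never stops.

Fix $\eta_0\in(0,a]$. Say that there is a *cloud of width $d$* if $\sigma n_{x_0+r}\ge\eta_0(1+r/d)^{-\gamma}$ for all $r\ge1$. An overtaking with gap $w$ leaves a cloud of width $w$. Indeed, the broken fiber had load at least $a$, and all earlier breaks were more than $w$ away.

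For a suitable constant $K_1$ and $d\geq 2K_1$, the bounds on $\psi$ allow $r^*=cd^\gamma$. With $\gamma'=(1+\gamma)/2$ and $D$ large, this gives:

**(b)** In a cloud of width $d$, a run of $D$ advances in order continues for at least $d^+=\max\{D,(d+2)^{\gamma'}\}$ advances in all.

**(c)** If $\gamma>2$ and $d\ge D$, this run never stops.

For (c), the bounds $\kappa_{x_0+r}\le\bar J(r-1)$ are summable, so $G\ge c$ by (10). Beyond distance $d$, the tip load is then at least $c\eta_0d>b$.

**Step 3. A single overtaking.** Set

$$\delta=\tfrac14\min\{a(u_1-u_2)/(2\zeta),\ b-a\},\qquad\Lambda_0=2\zeta b/a.$$

Choose $W$ with $2b/U_W<a/\Lambda_0$, and then $K$ with $4Wb/U_K<\delta/3$. Put

$$\eta=\frac{\delta}{3(K+2W+1)},\qquad\eta_0=\min(a,5^{-\gamma}\eta).$$

The integer $D$ will be chosen last.

Suppose the front once stood at $x_0$, with $M$ bridges and a cloud of width $d$. Suppose that fiber $k$ now overtakes the tip $j$, under the following conditions:

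- $j-x_0>d^+$;
- all fibers in $(x_0,j)$ are broken;
- the last $D$ advances were in order.

Throughout this step, $\sigma$ denotes the stress at this overtaking.

Put $z=j-K$, and let $n^0_y$ be the values of $n_y$ just after fiber $z-1$ broke. Let $\rho=\sigma\sum q_iJ(z-i)$, summed over the fibers $i\le x_0$ that have broken since then. A *surge* occurs if $\rho$ exceeds $\eta$ before the advance that follows $k$. The overtaking is *regular* if no surge precedes it.

*Claim.* After a regular overtaking, with conditional probability at least $p$, one of two things happens. Either a surge occurs, or the fibers $j,\dots,k-1$ break in increasing order and the next advance is $k+1$, at stress at least $(1+\delta/b)\sigma$.

*Proof.* The tip was not overloaded. By (9) and (10),

$$b>\sigma n_j\ge e^{-K\bar J(D-K)}\,\sigma\sum_{y=z}^jn^0_yu_{j-y}.$$

For large $D$, the quantity $\sigma\sum_{y=z}^jn^0_yu_{j-y}$ is thus at most $b+\delta/3$. By (F1), $\sigma n^0_j\le2b/U_K$. Until a surge occurs or a fiber at or beyond $x$ breaks, Lemma 1 gives

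$$\sigma F_z(x)\le b+\frac\delta3+\frac{4Wb}{U_K}+\eta(K+2W+1)\le b+\delta,\qquad j\le x\le j+2W. \tag{11}$$

By (8), first $k<j+W-1$, and then $\sigma n_y<a/\Lambda_0$ for $y\ge k+W$.

Fiber $k-1$ survives the break of $k$. The last part of Lemma 1 therefore improves (11) by $4\delta$ at $x=k+1$. Until a surge or the next advance,

$$\sigma n_{k+1}\le\sigma F_z(k+1)\le b-3\delta. \tag{12}$$

Now prescribe the following thresholds:

- $t_y\le h_y+aJ(W)/(2\zeta)$ for $j\le y<k$;
- $b-2\delta<t_{k+1}<b-\delta$;
- $t_y>b-\delta$ for $k+1<y<k+W$.

The fibers $j,\dots,k-1$ are overloaded by the break of $k$, so they break in increasing order. By (F2), fiber $k+1$ breaks by the time the stress reaches $\Lambda_0\sigma$. In the absence of a surge, no fiber beyond it can break earlier. By (12), its break requires a stress of at least $\sigma(b-2\delta)/(b-3\delta)\geq(1+\delta/b)\sigma$. ∎

Equation (11) at $x=k+1$, together with $Z_y\ge\bar J(W)$, also gives

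$$\sigma q_y\le C(W)\quad\text{for the fibers }y\in[j,k]\text{ that break before a surge.} \tag{13}$$

A surge has two consequences.

First, let $w'$ be the gap of the first advance after the surge. That advance leaves a cloud of width $\max(d^+,w')$. If $w'>d^+$, this was shown in Step 2. Otherwise the new front is within $2d^+$ of $z$. The breaks counted in $\rho$ are at least $d^+/2$ behind $z$, so they supply the cloud.

Second,

$$\text{a surge requires }\ d^+\le CM. \tag{14}$$

Indeed, the left side contributes $o(1)$, so the $M$ bridges contribute at least $\eta/2$ to $\rho$. Each of them that has broken has sent
$$q_i\bar J(j+W-i)\ge cd^+q_iJ(z-i)$$
beyond $j+W$. Measured at stress $\sigma$, these transfers total at least $c\eta d^+$.

On the other hand, the bridges had at most $CM$ to give. The bound $\sigma n_j<b$ gives $\sigma q_i\le C$ for $z-1\le i<j$. By (F2), the stress has therefore grown by a bounded factor since $z-1$ broke. Just before that break, no bridge was overloaded, so each held at most $C$ when measured at stress $\sigma$. Since then each has received at most $C$ from fibers other than these bridges, by the same bound and (13). Conservation of load proves (14).

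**Step 4. Few overtakings remain.** A *round* starts just after an advance, with a cloud of width $d$ and $M$ bridges. In a round we impose two requirements:

- the event of Step 1, at the start and after each advance $k+1$ described in the Claim;
- the event of the Claim, after each regular overtaking.

By (b), every overtaking in the round satisfies the hypotheses of Step 3. The first advance after a surge ends the round and starts a new one.

We show that a round contains a bounded number of overtakings. Each completed regular overtaking multiplies the stress by at least $1+\delta/b$. By (F3), after a fixed number of them the right side is clean. Let $\sigma_2\ge\sigma_-$ be the stress at that moment. By (F2) and Lemma 2, $N_x\ge c_2/\sigma_2$ for this state, with $c_2$ independent of $D$. Choose $m$ so that $(1+\delta/b)^mc_2>2b$.

Each later block $[j,k]$ breaks in the order $k,j,\dots,k-1$. Substituting this order into (1) shows that (9) remains valid, with $\kappa$ now counting only the left side, after the following change of sources. For each $i\in[j,k)$, the amount $(q_i+q_k)J(k-i)$ is added to $v_i$ and subtracted from $v_k$. By (13), the total moved per block is at most $C(W)/\sigma_2$.

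For a tip $x\ge k+D$, equation (10) gives

$$|G(i,x)-G(k,x)|\le u_D-\lim_{r\to\infty}u_r+o(1).$$

For $s\le1$ this uses only $0\le G\le u_D$. For $s>1$ it also uses $\sum_y\kappa_y=O(l^{1-s})$.

Choose $D$ so large that $m$ blocks change $n_x$ by at most $c_2/(2\sigma_2)$. After $m$ such blocks and $D$ further advances, every tip has load greater than $b$, so no more overtakings occur. A round thus has a bounded number of overtakings, and its requirements hold with conditional probability at least $p$.

Now start the first round just after an overtaking with gap $w$ that leaves $M\ge w$ bridges. The data of round $r$ satisfy

$$\ln(d_r+2)\ge(\gamma')^{r-1}\ln(w+2),\qquad M_r\le M+r(W+d_r).$$

By (14), round $r$ can end in a surge only if
$$(d_r+2)^{\gamma'}\le C[M+r(W+d_r)].$$
For $r$ larger than a constant, this forces $(d_r+2)^{\gamma'}\le2CM$. Consequently, with

$$\nu=C\Big(1+\ln\frac{\ln(M+2)}{\ln(w+2)}\Big)\ge 1,$$

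we obtain

$$P[\text{at most }\nu\text{ further overtakings before }\mathcal T\mid\text{history}]\ge e^{-C\nu}. \tag{15}$$

For $\gamma>2$, (c) shows that two rounds suffice, so $\nu$ can be taken constant.

**Step 5. Bounding the stress.** Number the overtakings on the right, between stress $\sigma_-$ and time $\mathcal T$, by $e=1,\dots,\mathcal N$. For every realization,

$$\sum_e\nu_e^{-2}\,\mathbf 1\{\mathcal N-e\le\nu_e\}\le1+\sum_{r\ge1}r^{-2}.$$

Taking expectations and using (15) gives

$$E\sum_e\frac{\Phi(w_e)}{\Phi(M_e)}\le C,\qquad\Phi(x)=[\ln(x+e^B)]^B, \tag{16}$$

for a large constant $B$. For $\gamma>2$, we take $\Phi\equiv1$ instead. In both cases $\Phi$ is positive and concave, hence subadditive. Since $M_e\le l^{1+\varepsilon}$, we also get $E\mathcal N\le C(\ln l)^B$.

Divide the stress axis into windows $[\sigma_-\Lambda^i,\sigma_-\Lambda^{i+1})$, with a large constant $\Lambda>b/a$. Every window completed before $\mathcal T$ contains an overtaking on the right. Otherwise (F3) makes the right side clean after a stress increase by $b/a$. Lemma 2 then keeps the tip overloaded forever before the window ends.

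Let $V_i\in[1,l^{1+\varepsilon}]$ be the sum of the gaps in a completed window $i$. For $i\geq1$, (F3) gives $M_e\le V_{i-1}+V_i$ in that window. Its contribution to the sum in (16) is therefore at least

$$\frac{\Phi(V_i)}{\Phi(V_{i-1})+\Phi(V_i)}.$$

This is at least $1/3$ unless $\Phi(V_i)<\Phi(V_{i-1})/2$. There can be at most $C\ln\ln l$ such halvings in a row, and none if $\gamma>2$. The expected number of completed windows is thus at most $C\ln\ln l$, and at most $C$ if $\gamma>2$. By Markov's inequality, the stress at $\mathcal T$ obeys the bounds of Theorem 3.

It remains to identify that stress with $\sigma_c$. Whenever it obeys those bounds, it is below $l^{-2\gamma\varepsilon}$, so $\mathcal T$ is caused by a break beyond distance $l^{1+\varepsilon}$. With probability tending to one, each side has had at most $l^{\varepsilon/2}$ overtakings since stress $\sigma_-$. Each gap is at most $l$, because (F3) and conservation give
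$$w(a-\sigma)\le3\sigma l^{1+\varepsilon}.$$
One side has therefore made more than $C_1l$ consecutive advances in order. By (a), that run never stops, so the bundle fails at this stress. ∎

## 4. Discussion

We have determined how the strength of a pre-cracked bundle decays with crack length. The exponent is $\gamma-1$ for $1<\gamma<2$. It is $1$ for $\gamma>2$ and for LLS, and a logarithm appears at $\gamma=2$. It does not depend on the disorder. In the infinite bundle the power law persists down to $\gamma=1$, with no change at $4/3$.

At $\gamma=3/2$, a directly loaded edge crack obeys Griffith's law with an explicit toughness:

$$\sigma_c\sim\frac{\pi b}{\zeta(3/2)\sqrt{2l}}.$$

Only the upper cutoff $b$ enters, because a long crack samples many fibers before it becomes unstable. The proof makes precise, for this model, the picture of arrest at the strongest barrier [6].

The fitted exponent $0.85$ of [10] is therefore not the asymptotic one for LLS, nor for $\gamma=4$ under the outward rule. The approach to the limit is slow. The limit law (3) has mean $\sqrt{\pi e/2}$, which corresponds to a relative strength deficit of about $4.4/\sqrt l$ at $\beta=1$. Such a correction flattens a logarithmic plot and may explain the fit, although we have not tested this numerically.

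Several questions remain open. We have not identified the prefactor for a central crack with $\gamma<2$, or for quasi-static loading at strong disorder. We do not know whether the logarithmic factor in Theorem 3 is needed for $\gamma\le2$. For update orders other than the outward rule, we have proved only the lower bounds. Finite bundles and thresholds extending down to zero, where nucleation competes with the initial crack, also require further work.

## References

[1] A. A. Griffith, Phil. Trans. R. Soc. A **221**, 163 (1921).

[2] R. Thomson, C. Hsieh and V. Rana, J. Appl. Phys. **42**, 3154 (1971).

[3] I. J. Beyerlein and S. L. Phoenix, Eng. Fract. Mech. **57**, 241 and 267 (1997).

[4] M. J. Alava, P. K. V. V. Nukala and S. Zapperi, Phys. Rev. Lett. **100**, 055502 (2008).

[5] M. Chouzouris and M. A. Dias, *Disentangling lengthscales in disordered fracture*, arXiv:2611.27581 (2026).

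[6] A. Sanner, L. Michel and D. S. Kammer, *The fracture resistance of elastic networks increases with the density of defects like a random walk*, arXiv:2605.19684 (2026).

[7] D. G. Harlow and S. L. Phoenix, J. Compos. Mater. **12**, 195 (1978).

[8] R. C. Hidalgo, Y. Moreno, F. Kun and H. J. Herrmann, Phys. Rev. E **65**, 046148 (2002).

[9] S. Biswas, S. Roy and P. Ray, Phys. Rev. E **91**, 050105(R) (2015).

[10] S. Roy, T. Hatano and P. Ray, *Modeling crack propagation in heterogeneous materials: Griffith's law, intrinsic crack resistance and avalanches*, arXiv:2204.06334 (2022).

[11] S. Biswas and L. Goehring, *Interface propagation in fiber bundles: Local, mean-field and intermediate range-dependent statistics*, arXiv:1606.08779 (2016).

[12] L. Levine and Y. Peres, Potential Anal. **30**, 1 (2009).

[13] T. Kaluza, Math. Z. **28**, 161 (1928).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley (1971), Section XIII.5, Theorem 5.
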